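\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}{\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\DeclareMathOperator{\hp}{Homeo^+}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
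\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The structure of random tuples of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, 37E10; Secondary 28C10, 37C85, 54H11}
\keywords{Polish group, Haar null, prevalent, homeomorphism group, simultaneous conjugacy, ping-pong, Schottky group}

\begin{abstract}
Darji, Elekes, Kalina, Kiss and Vidny\'anszky determined the non-Haar null conjugacy classes of $\hp(\Sone)$ and $\hp([0,1])$. We study $n$-tuples of homeomorphisms under simultaneous conjugation, that is, random actions of free groups. For the circle we solve the problem for every $n$. The class of a tuple is non-Haar null if and only if the tuple is a topological Schottky tuple, these classes are in bijection with an explicit countable family of finite diagrams, and their union is co-Haar null. In particular, almost every tuple is conjugate to a tuple of real-analytic diffeomorphisms, and it generates a discrete free group in which only finitely many rotation numbers occur. For the interval and $n\ge2$ we show that there are continuum many non-Haar null classes and that their union is not co-Haar null. Both statements are in contrast with the case $n=1$.
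\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A homeomorphism group usually carries no Haar measure. One can nevertheless ask what almost all of its elements look like, thanks to the following notion.

\begin{definition}[Christensen, \cite{Chr}]
A subset of a Polish group $H$ is \emph{Haar null} if it is contained in a Borel set $B$ all of whose two-sided translates $gBh$ are null for one and the same Borel probability measure on $H$.
\end{definition}

These sets form a $\sigma$-ideal (see the survey \cite{EN}), and \emph{almost every} will always refer to this ideal. The programme of finding the non-Haar null conjugacy classes of a group, and of deciding whether they contain almost every element, goes back to the work of Dougherty and Mycielski \cite{DM} on $S_\infty$. It was taken up for homeomorphism groups by Darji, Elekes, Kalina, Kiss and Vidny\'anszky \cite{DEKKV}.

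Call a fixed point $x$ of $f$ \emph{attracting} if $f^m(y)\to x$ for all $y$ near $x$, and \emph{repelling} if it is attracting for $f^{-1}$. For orientation preserving homeomorphisms in dimension one, $x$ is of one of these two kinds exactly when it is an isolated fixed point at which the graph crosses the diagonal. The same words are used for periodic points.

\begin{theorem}[{\cite[Theorem 3.2]{DEKKV}}]\label{t:old interval}
An element of $\hp([0,1])$ has a non-Haar null conjugacy class exactly when each of its fixed points in $(0,1)$ is attracting or repelling. There are countably many such classes, and they contain almost every element.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.5]{DEKKV}}]\label{t:old circle}
An element of $\hp(\Sone)$ has a non-Haar null conjugacy class exactly when it has periodic points and each of them is attracting or repelling. These classes are distinguished by the rotation number and the number of periodic orbits. Almost every element either lies in one of them or has irrational rotation number.
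\end{theorem}

It is asked in \cite{DEKKV} whether the last alternative can be dropped.

In the theory of generic elements, \emph{tuples} up to simultaneous conjugation are as important as single elements, see Kechris and Rosendal \cite{KR}. By the \emph{conjugacy class} of $f=(f_1,\dots,f_n)\in G^n$ we mean the set of all tuples $(cf_1c^{-1},\dots,cf_nc^{-1})$ with $c\in G$. For a homeomorphism group, this is an action of the free group of rank $n$ up to a change of coordinates. Ghys \cite[Proposition 4.5]{Ghys} showed that a generic pair of circle homeomorphisms generates a free group. Every conjugacy class of pairs in $\hp([0,1])$ is meagre, see Slutsky \cite{Slu}. Our purpose is to describe the size of the classes of tuples in the sense of Haar null sets.

The answer involves ping-pong dynamics. Let $M$ be $\Sone=\R/\Z$ or $\R$. We identify $\R$ with $(0,1)$, and so $\hp(\R)$ with $\hp([0,1])$. Put $A=\{\pm1,\dots,\pm n\}$, and for $f\in\hp(M)^n$ write $f_{-i}=f_i^{-1}$.

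\begin{definition}\label{d:schottky}
We call $f\in\hp(M)^n$ a \emph{Schottky tuple} if there are pairwise disjoint non-empty sets $D_a\subset M$ ($a\in A$), each the union of a locally finite family of disjoint non-degenerate compact intervals, such that
\begin{enumerate}
\item[(S1)] $f_a(M\setminus\inte D_{-a})=D_a$ for every $a\in A$;
\item[(S2)] the images of $P=M\setminus\bigcup_a\inte D_a$ under the group $\langle f_1,\dots,f_n\rangle$ have dense union.
\end{enumerate}
\end{definition}

Classical Schottky subgroups of $\mathrm{PSL}(2,\R)$ give examples in which every $D_a$ is a single arc. In general, the order of the components of the sets $D_a$ and the way in which the $f_i$ match them up form a combinatorial object, which we call a \emph{diagram} (Definition \ref{d:diagram}). A diagram is \emph{reduced} if neighbouring components never belong to the same $D_a$. Our main result is the following.

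\begin{namedthm*}{Theorem \ref{t:circle}}
Let $n\ge1$.
\begin{enumerate}
\item Almost every element of $\hp(\Sone)^n$ is a Schottky tuple.
\item The conjugacy class of $f\in\hp(\Sone)^n$ is non-Haar null if and only if $f$ is a Schottky tuple.
\item Up to isomorphism, every Schottky tuple on $\Sone$ has exactly one reduced diagram. This gives a bijection between the non-Haar null conjugacy classes and the isomorphism types of reduced diagrams on $\Sone$.
\end{enumerate}
In particular, there are countably many non-Haar null classes, and their union is co-Haar null.
\end{namedthm*}

The case $n=1$ is Theorem \ref{t:old circle} without the exceptional set of irrational rotation numbers (see Remark \ref{r:n=1}), so it answers the question mentioned above. For larger $n$ the theorem controls all elements of the generated group at once.

\begin{namedthm*}{Corollary \ref{c:group}}
Almost every $f\in\hp(\Sone)^n$ has the following properties.
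\begin{enumerate}
\item It freely generates a discrete free subgroup $\Gamma$ of $\hp(\Sone)$.
\item There is a $k$ such that every non-identity element of $\Gamma$ has at least one and at most $2k$ periodic points, each of them attracting or repelling. Hence the rotation number takes finitely many values on $\Gamma$, all rational.
\item It is conjugate to a tuple of real-analytic diffeomorphisms.
\end{enumerate}
\end{namedthm*}

On the interval, the description of individual elements carries over to the generated group, but both assertions in the last sentence of Theorem \ref{t:old interval} fail for tuples.

\begin{namedthm*}{Theorem \ref{t:interval}}
Let $n\ge2$.
\begin{enumerate}
\item Almost every $f\in\hp([0,1])^n$ freely generates a free group in which every non-identity element has only attracting and repelling fixed points in $(0,1)$.
\item Every Schottky tuple in $\hp([0,1])^n$ has a non-Haar null conjugacy class, and there are continuum many such classes.
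\item The union of all non-Haar null conjugacy classes in $\hp([0,1])^n$ is not co-Haar null.
\end{enumerate}
\end{namedthm*}

We do not obtain a full classification for the interval: we do not know whether (2) lists all non-Haar null classes.

The deterministic side of the paper follows known lines. Ping-pong on the circle with disconnected domains was studied by Matsumoto \cite{Mat}, by Mann and Rivas \cite{MR}, and by Malicet, Mann, Rivas and Triestino \cite{MMRT}. Our diagrams are essentially the ping-pong configurations of \cite{MMRT}, which are known to determine an action up to semi-conjugacy. Deroin, Kleptsyn and Navas \cite{DKN} constructed canonical ping-pong partitions for locally discrete free groups of analytic diffeomorphisms, see also \cite{AAMMT}. Ping-pong also appears for a different kind of randomness, namely for long products in independent random walks, in work of Gilabert Vio \cite{GV} and Choi \cite{Choi}.

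The new ingredient is Proposition \ref{p:staircase}. We construct a homeomorphism $S$ such that both $S$ and $S^{-1}$ collapse a Cantor set of nearly full measure onto a very thin one. Inserting randomly shifted copies of $S$ into an \emph{arbitrary} tuple of circle homeomorphisms produces a Schottky tuple, with a probability of failure that is small uniformly in the tuple. This one estimate proves both directions of the characterisation.

\section{Preliminaries and notation}

Throughout, $G=\hp(M)$ carries the topology of uniform convergence on compact sets. On the circle, an interval is a proper arc and order means cyclic order. A \emph{gap} of a closed set is a component of its complement. We write $R_t(x)=x+t$, and $\fix(f)$ for the set of fixed points of $f$.

A word $w=a_1\dots a_m$ over $A$ is \emph{reduced} if $a_{j+1}\ne-a_j$ for all $j$, and \emph{cyclically reduced} if also $a_1\neq -a_m$. We write $|w|=m$ and $f_w=f_{a_1}\circ\dots\circ f_{a_m}$.

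Conjugacy classes in $G^n$ are Borel, being orbits of a continuous action of a Polish group \cite[15.14]{Kec}. Every Borel probability measure on a Polish group gives positive measure to a compact set. Hence a set that contains a two-sided translate of each compact set is non-Haar null. In the opposite direction we use a variant of a standard criterion, which goes back to Matou\v{s}kov\'a (see \cite{EN}).

\begin{lemma}\label{l:criterion}
Let $B$ be a Borel subset of a Polish group $H$. Let $\nu_N$ be compactly supported probability measures such that every neighbourhood of the identity contains $\supp\nu_N$ for all large $N$. Suppose that for every compact $K\subset H$,
\[
\lim_{N\to\infty}\ \sup_{g,h\in K}\nu_N(\{u: guh\in B\})=0.
\]
Then $B$ is Haar null.
\end{lemma}

\begin{proof}
Let $d$ be a complete compatible metric and put $L_N=\supp\nu_N\cup\{1\}$. Passing inductively to a subsequence, we may assume that $d(pu,p)\le2^{-N}$ for all $u\in L_N$ and all $p$ in the compact set $L_1\cdots L_{N-1}$. Then the product $u_1u_2\cdots$ converges uniformly on $\prod_NL_N$, so it is a continuous map with a compact range $L$. Let $\mu$ be its distribution when the $u_N$ are independent with laws $\nu_N$.

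Since $1$ belongs to every $L_j$, both $u_1\cdots u_{N-1}$ and $u_{N+1}u_{N+2}\cdots$ lie in $L$. By Fubini's theorem, for all $g,h\in H$ and all $N$,
\[
\mu(\{x:gxh\in B\})\le\sup_{p,q\in L}\nu_N(\{u:gpuqh\in B\}).
\]
The right-hand side tends to $0$.
\end{proof}

\begin{lemma}\label{l:displacement}
For every compact $K\subset\hp(\R)$ there is a $c\in\hp(\R)$ such that $|ckc^{-1}(x)-x|\le1$ for all $k\in K$ and $x\in\R$.
\end{lemma}

\begin{proof}
Let $\theta(x)=1+\max\{k(x):k\in K\cup K^{-1}\cup\{\id\}\}$. By compactness, $\theta$ is continuous, strictly increasing and onto. Since $\theta(x)>x$ everywhere, there is a $c\in\hp(\R)$ with $c\theta c^{-1}=R_1$. It remains to note that $\theta^{-1}\le k\le\theta$ for $k\in K$.
\end{proof}

\section{Schottky tuples and their diagrams}

\begin{definition}\label{d:diagram}
A \emph{diagram} on $M$ consists of the following data.
\begin{itemize}
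\item Pairwise disjoint non-empty sets $D_a$ ($a\in A$), each the union of a locally finite family of disjoint non-degenerate compact intervals. If $M=\R$, each $D_a$ is required to be unbounded in both directions.
\item For $i=1,\dots,n$, an order preserving bijection $\sigma_i$ from the set of gaps of $D_{-i}$ onto the set of components of $D_i$.
\end{itemize}
Two diagrams are \emph{isomorphic} if an element of $G$ carries one to the other. A diagram is \emph{reduced} if every gap of every $D_a$ contains a component of some other $D_b$.
\end{definition}

If $f$ and $(D_a)$ are as in Definition \ref{d:schottky}, then $\sigma_i(J)=f_i(\overline J)$ defines a diagram, and we say that $f$ is a Schottky tuple \emph{with this diagram}. (On $\R$, condition (S1) forces all gaps to be bounded.) On the circle, the isomorphism type of a diagram is given by a finite cyclic word over $A$ and $n$ bijections between finite sets. So there are only countably many types.

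Suppose that (S1) holds. Put $D_\emptyset=M$, and for a non-empty reduced word $w=a_1\dots a_m$ put
\[
D_w=f_w(M\setminus\inte D_{-a_m})=f_{a_1\dots a_{m-1}}(D_{a_m}).
\]
If $wb$ is reduced, then $D_{wb}=f_w(D_b)\subset\inte D_w$. In particular, the sets $D_w$ with $|w|=m$ are pairwise disjoint. Let $\Lambda_m$ be their union, and let $\Lambda=\bigcap_m\Lambda_m$ be the \emph{limit set}. These sets are closed.

The set $D_w$ is the union of $f_w(P)$ and the sets $D_{wb}$. Moreover, $f_w(P)$ misses the interiors of the sets $D_{wb}$, so it misses $\Lambda_{|w|+2}$. It follows that $M\setminus\Lambda=\bigcup_wf_w(P)$. Therefore
\begin{equation}\label{e:S2}
\text{(S2) holds if and only if $\Lambda$ has empty interior.}
\end{equation}

The next lemma is the version for conjugacy of the semi-conjugacy statements in \cite{Mat,MR,MMRT}.

\begin{lemma}\label{l:conjugacy}
Schottky tuples with isomorphic diagrams are conjugate.
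\end{lemma}

\begin{proof}
We may assume that the two tuples $f$ and $\tilde f$ have the same diagram. Then $f_a=\tilde f_a$ on $\partial D_{-a}$ for every $a$. We mark the sets associated with $\tilde f$ by a tilde. Define $h_0=\id$ and
\[
h_{m+1}=\id\ \text{ on }P,\qquad h_{m+1}=\tilde f_ah_mf_{-a}\ \text{ on }D_a\quad(a\in A).
\]
If $h_m\in G$ is the identity on $P$, then $\tilde f_ah_mf_{-a}$ fixes $\partial D_a$ pointwise, because $f_{-a}(\partial D_a)=\partial D_{-a}\subset P$. So $h_{m+1}$ is a well-defined element of $G$.

Since $D_{av}=f_a(D_v)$ for reduced words $av$ with $v$ non-empty, induction gives $h_m(D_w)=\tilde D_w$ whenever $|w|\le m+1$. Also, $h_{m+1}=h_m$ outside $\Lambda_{m+1}$. This is clear for $m=0$. For the inductive step, note that if $x\in D_a\setminus\Lambda_{m+2}$, then $f_{-a}(x)$ lies in $P$ or outside $\Lambda_{m+1}$.

Thus the maps $h_m$ stabilise at each point of $M\setminus\Lambda$, and their limit is an order preserving bijection onto $M\setminus\tilde\Lambda$. Both sets are dense, so the limit extends to some $h\in G$. By continuity, $hf_{-a}=\tilde f_{-a}h$ on $D_a$ for every $a$. Equivalently, $hf_a=\tilde f_ah$ on $M\setminus\inte D_{-a}$. The former identity, with $-a$ in place of $a$, gives the latter on $D_{-a}$ as well.
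\end{proof}

\begin{lemma}\label{l:elements}
Let $f$ be a Schottky tuple and let $w=a_1\dots a_m$ be a non-empty reduced word.
\begin{enumerate}
\item Every fixed point of $f_w$ is attracting or repelling.
\item If $w$ is cyclically reduced, then $\fix(f_w)\subset D_{a_1}\cup D_{-a_m}$, and each component of this union contains at most one fixed point.
\item If $M=\Sone$ and every $D_a$ has at most $k$ components, then $f_w$ has at least one and at most $2k$ periodic points.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating $w$, we may assume that it is cyclically reduced. Then $D^+=D_{a_1}$ and $D^-=D_{-a_m}$ are disjoint, and
\begin{equation}\label{e:trap}
f_w(M\setminus D^-)\subset\inte D^+.
\end{equation}
So every fixed point $x$ lies in $D^+\cup D^-$. Suppose that it lies in a component $I$ of $D^+$. Then $f_w(I)\subset\inte I$ by \eqref{e:trap}. The intervals $f_w^j(I)\subset D_{w^j}$ decrease to a connected subset of $\Lambda$, which is $\{x\}$ by \eqref{e:S2}. Hence $x$ is attracting and is the only fixed point in $I$. For $x\in D^-$ we apply the same argument to $w^{-1}$. This proves (1) and (2).

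On the circle, \eqref{e:trap} shows that $f_w$ induces a self-map of the finite set of components of $D^+$. So some power of $f_w$ maps a component into itself, and $f_w$ has a periodic point. All periodic points of $f_w$ have the same period $q$, and (2) applied to $w^q$ gives the bound.
\end{proof}

\section{A random staircase}

Let numbers $\eta_j\in(0,1/4]$, $j\in\Z$, be given. Tile the line by the short intervals $X_j=[j,j+\eta_j]$ and the long intervals $Y_j=[j+\eta_j,j+1]$. We call these the intervals of level $0$, and we carry out a Cantor construction in each of them.
\begin{itemize}
\item Inside $X_j$, an interval of level $m$ is replaced by its first and its last eighth.
\item Inside $Y_j$, from an interval $I$ of level $m$ we remove the concentric open interval of length $\eta_j8^{-m}|I|$.
\end{itemize}
In both cases the two remaining closed intervals have level $m+1$. Let $T_m$ be the union of the intervals of level $m$ in all the $X_j$, and let $C_m$ be the corresponding union for the $Y_j$. Let $Z_m$ be the closure of $C_m\setminus C_{m+1}$, and put $E_m=T_m\cup Z_m$. Thus $E_m$ is a union of closed intervals, and
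\begin{equation}\label{e:count}
\text{each $j$ contributes to $E_m$ exactly $2^{m+1}$ intervals, of length at most $\eta_j8^{-m}$.}
\end{equation}

The removed intervals are dense in every tile. Hence there is a unique $S\in\hp(\R)$ that maps $X_j$ onto $Y_j$ and $Y_j$ onto $X_{j+1}$, maps intervals of level $m$ onto intervals of level $m$, and is affine on each removed interval. It satisfies $|S(x)-x|\le2$ and
\begin{equation}\label{e:swap}
S(C_m)=S^{-1}(C_m)=T_m\qquad(m\ge0).
\end{equation}
The restrictions of $S$ and $S^{-1}$ to $[j,j+1]$ depend only on $\eta_{j-1},\eta_j,\eta_{j+1}$. If $\eta_j$ is independent of $j$, then $S$ commutes with $R_1$, and the whole construction descends to $\R/N\Z$ for each positive integer $N$.

By a \emph{system of charts} we mean a family $(\gamma_a)_{a\in A}$ of orientation preserving homeomorphisms of the following kind.
\begin{itemize}
\item If $M=\R$, then $\gamma_a\colon\R\to\R$, and the index $j$ below ranges over $\Z$.
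\item If $M=\Sone$, then $\gamma_a\colon\R/N_a\Z\to\Sone$ for some positive integers $N_a=N_{-a}$. In this case $j$ ranges over $\Z/N_a\Z$, and we always take $\eta_j$ independent of $j$.
\end{itemize}
The \emph{cell} of the pair $(a,j)$ is the set $\gamma_a([j,j+2])$. Let $d(a,j)$ be the number of pairs $(b,l)$ with $b\ne a$ whose cell meets it. This number is finite and does not depend on the $\eta_j$.

\begin{proposition}\label{p:staircase}
Let $(\gamma_a)$ be a system of charts, let $t_a$ $(a\in A)$ be independent and uniformly distributed in $[0,1/4]$, and put
\[
f_i=\gamma_iR_{t_i}\,S\,R_{t_{-i}}^{-1}\gamma_{-i}^{-1}\qquad(i=1,\dots,n).
\]
With probability at least
\[
1-32\sum_{(a,j)}d(a,j)\eta_j,
\]
$f$ is a Schottky tuple with the following diagram. The $j$th component of $D_a$ is $\gamma_a(t_a+X_j)$, and $\sigma_i$ sends the gap between the $j$th and $(j+1)$st components of $D_{-i}$ to the $(j+1)$st component of $D_i$.
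\end{proposition}

\begin{proof}
Put $\varphi_a=\gamma_aR_{t_a}$ and consider the event that
\begin{equation}\label{e:good}
\text{for every $m\ge0$, the sets $\varphi_a(E_m)$, $a\in A$, are pairwise disjoint.}
\end{equation}

We first estimate its probability. Let $a\ne b$, and let $I\subset[j,j+1]$ and $J\subset[l,l+1]$ be two of the intervals in \eqref{e:count}. If $\varphi_a(I)$ meets $\varphi_b(J)$, then the cells of $(a,j)$ and $(b,l)$ meet, and one of the two intervals contains the left endpoint of the other. A given point lies in $\varphi_a(I)$ with probability at most $4|I|$, and in $\varphi_b(J)$ with probability at most $4|J|$. As $t_a$ and $t_b$ are independent,
\[
\mathbb P\big(\varphi_a(I)\cap\varphi_b(J)\ne\emptyset\big)\le4(|I|+|J|).
\]
By \eqref{e:count}, each unordered pair $\{(a,j),(b,l)\}$ with $a\neq b$ and with intersecting cells therefore contributes at most
\[
\sum_{m\ge0}4^{m+1}\cdot4(\eta_j+\eta_l)8^{-m}=32(\eta_j+\eta_l)
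\]
to the probability that \eqref{e:good} fails. Summing over these pairs gives the stated bound.

Now assume \eqref{e:good}. We have $f_a=\varphi_aS^{\pm1}\varphi_{-a}^{-1}$, where the sign is that of $a$. So by \eqref{e:swap},
\begin{equation}\label{e:collapse}
f_a(\varphi_{-a}(C_m))=\varphi_a(T_m)\qquad(a\in A,\ m\ge0).
\end{equation}
The sets $D_a=\varphi_a(T_0)$ are pairwise disjoint, and \eqref{e:collapse} with $m=0$ is (S1). The maps $\sigma_i$ are as stated because $S(Y_j)=X_{j+1}$.

Let $b\ne-a$. Since $T_m\subset E_r$ for every $r\le m$, the set $\varphi_b(T_m)$ misses $\varphi_{-a}(T_0\cup Z_0\cup\dots\cup Z_m)$. Hence it is contained in $\varphi_{-a}(C_{m+1})$, and \eqref{e:collapse} gives
\[
f_a(\varphi_b(T_m))\subset\varphi_a(T_{m+1}).
\]
By induction, $D_w\subset\varphi_a(T_{|w|-1})$ for every reduced word $w$ beginning with $a$. So $\Lambda$ lies in the nowhere dense set $\bigcup_a\varphi_a(\bigcap_mT_m)$, and (S2) follows from \eqref{e:S2}.
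\end{proof}

The estimate depends on the charts only through the numbers $d(a,j)$. This allows us to absorb an arbitrary random tuple into the charts.

\begin{proposition}\label{p:nonnull}
Let a diagram on $\Sone$ or on $\R$ be given. The Schottky tuples with a diagram isomorphic to it form a single conjugacy class $\mathcal C$, and this class is non-Haar null.
\end{proposition}

\begin{proof}
By Lemma \ref{l:conjugacy}, the set $\mathcal C$ is either empty or a conjugacy class, so it is Borel. Let $\mu$ be a Borel probability measure on $G^n$. It suffices to find a two-sided translate of $\mathcal C$ of positive measure. In doing so we may replace $\mu$ by a two-sided translate, and the diagram by an isomorphic one.

We first arrange the following. There are a compact set $K$ with $\mu(K)>0$ and, in each component $I$ of each $D_a$, a non-degenerate compact interval $I'$, such that
\begin{equation}\label{e:room}
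k_i^{-1}(I')\subset I\qquad(k\in K,\ 1\le i\le n).
\end{equation}
On the circle, take any $I'\subset\inte I$, translate $\mu$ so that its support contains the identity, and choose $K$ in a small neighbourhood of the identity. On the line, take any compact $K$ of positive measure. After a conjugation, Lemma \ref{l:displacement} lets us assume that the coordinates of the elements of $K$ move points by at most $1$. Choose the diagram so that all components $I$ have length $3$, and let $I'$ be the middle third of $I$.

Enumerate the components of $D_a$ in order as $I_{a,j}$, where $j\in\Z/N_a\Z$ on the circle and $j\in\Z$ on the line. Do this so that $\sigma_i$ sends the gap between $I_{-i,j}$ and $I_{-i,j+1}$ to $I_{i,j+1}$. Choose a system of charts $(\beta_a)$ with $\beta_a([j,j+1/2])=I_{a,j}'$. For $k\in K$ consider the charts
\[
\gamma_i=\beta_i,\qquad\gamma_{-i}=k_i^{-1}\beta_{-i}\qquad(1\le i\le n).
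\]
For each pair $(a,j)$, the number $d(a,j)$ is bounded as $k$ ranges over $K$. On the circle this is trivial, and on the line it holds because the $k_i$ move points by at most $1$. Hence we can fix the $\eta_j$ so that $32\sum d(a,j)\eta_j\le1/2$ for all $k\in K$.

The tuple in Proposition \ref{p:staircase} is then $v(t)k$, where $v_i(t)=\beta_iR_{t_i}SR_{t_{-i}}^{-1}\beta_{-i}^{-1}$ does not depend on $k$. By \eqref{e:room} we have $\gamma_a(t_a+X_j)\subset I_{a,j}$, so the diagram in that proposition is isomorphic to the given one. Thus $\mathbb P(v(t)k\in\mathcal C)\ge1/2$ for every $k\in K$. By Fubini's theorem, there is a $t$ with $\mu(v(t)^{-1}\mathcal C)\ge\mu(K)/2>0$.
\end{proof}

Finally we define the measures to be used in Lemma \ref{l:criterion}. For $N\ge2$ take $\eta_j=N^{-3}$ for all $j$, and put
\begin{equation}\label{e:u}
u_i(x)=\frac{t_i+S(Nx-t_{-i})}{N}\qquad(1\le i\le n).
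\end{equation}
This defines a random element $u$ of $G^n$, both for $M=\R$ and for $M=\Sone$. Let $\nu_N$ be its law. It has compact support, as $u$ depends continuously on $t$. Since $u_i$ moves points by at most $3/N$, the supports shrink to the identity. For $g,h\in G^n$, the tuple $guh$ is the one in Proposition \ref{p:staircase} for the charts
\begin{equation}\label{e:charts}
\gamma_i(x)=g_i(x/N),\qquad\gamma_{-i}(x)=h_i^{-1}(x/N).
\end{equation}

\section{Tuples of homeomorphisms of the circle}

In this section $M=\Sone$.

\begin{theorem}\label{t:circle}
Let $n\ge1$.
\begin{enumerate}
\item Almost every element of $\hp(\Sone)^n$ is a Schottky tuple.
\item The conjugacy class of $f\in\hp(\Sone)^n$ is non-Haar null if and only if $f$ is a Schottky tuple.
\item Up to isomorphism, every Schottky tuple on $\Sone$ has exactly one reduced diagram. This gives a bijection between the non-Haar null conjugacy classes and the isomorphism types of reduced diagrams on $\Sone$.
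\end{enumerate}
In particular, there are countably many non-Haar null classes, and their union is co-Haar null.
\end{theorem}

\begin{proof}
By Lemma \ref{l:conjugacy}, the Schottky tuples form countably many conjugacy classes. Hence the set $\mathcal B$ of all other tuples is Borel. For the charts \eqref{e:charts} there are $2nN$ pairs $(a,j)$, so Proposition \ref{p:staircase} gives
\[
\nu_N(\{u:guh\in\mathcal B\})\le32(2nN)^2N^{-3}=\frac{128n^2}{N}
\]
for all $g,h\in G^n$. By Lemma \ref{l:criterion}, $\mathcal B$ is Haar null. This proves (1). As $\mathcal B$ is conjugacy invariant, it also proves the ``only if'' part of (2). The ``if'' part is Proposition \ref{p:nonnull}.

We turn to (3). Let $f$ be a Schottky tuple.

\begin{claim}\label{c:exists}
The tuple $f$ is a Schottky tuple with a reduced diagram.
\end{claim}

\begin{proof}
Choose sets $D_a$ satisfying (S1) and (S2) with the least total number of components. Suppose that a gap $J$ of $D_a$ meets no $D_b$. Then $J$ is not the only gap of $D_a$, so $D_a$ has at least two components. By (S1), so does $D_{-a}$, and $f_{-a}(\overline J)$ is one of them.

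Replace $D_a$ by $D_a\cup J$, and $D_{-a}$ by $D_{-a}\setminus f_{-a}(\overline J)$. Condition (S1) still holds. In $P$, the component $\overline J$ is replaced by $f_{-a}(\overline J)$, so (S2) still holds as well. This contradicts minimality.
\end{proof}

Put $\Lambda^a=\Lambda\cap D_a$. The next claim shows that these sets depend only on $f$. The idea of recovering ping-pong sets from the way long words contract intervals also underlies \cite{DKN,AAMMT}.

\begin{claim}\label{c:intrinsic}
A point $x$ belongs to $\Lambda^a$ if and only if there are a non-degenerate interval $V$ and distinct reduced words $w_1,w_2,\dots$, all beginning with $a$, such that $f_{w_m}(y)\to x$ for every $y\in V$.
\end{claim}

\begin{proof}
Let $x\in\Lambda^a$. Let $w_m$ be the word of length $m$ with $x\in D_{w_m}$, and let $I_m$ be the component of $D_{w_m}$ containing $x$. The words $w_m$ begin with $a$, and the intervals $I_m$ decrease to $\{x\}$ by \eqref{e:S2}. Each $f_{w_m}^{-1}(I_m)$ is the closure of a gap of some $D_b$, so it contains a component of $P$. The components of $P$ are non-degenerate and finite in number. Hence one of them can serve as $V$ along a subsequence.

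Conversely, let $V$ and $(w_m)$ be given. By (S2), $V$ contains a point $y=f_v(p)$ with $p\in P$. For large $m$, the reduced form $w_m'$ of $w_mv$ begins with $a$, and $|w'_m|\to\infty$. Since $f_{w_m}(y)\in f_{w_m'}(P)\subset D_{w_m'}$, the limit $x$ lies in $\Lambda^a$.
\end{proof}

\begin{claim}\label{c:unique}
Any two reduced diagrams of $f$ are isomorphic.
\end{claim}

\begin{proof}
For a reduced diagram, every component of every $D_w$ contains a component of some $D_{wb}$. By compactness, every component of $D_a$ meets $\Lambda$. Neighbouring components carry different letters. So the traces on $\Lambda$ of the components of $D_a$ are exactly the maximal subsets of $\Lambda^a$ of the form $\Lambda\cap I$, where $I$ is an interval. By Claim \ref{c:intrinsic}, these traces, their letters and their cyclic order depend only on $f$.

The same then holds for the non-empty sets $J\cap\Lambda$, where $J$ is a gap of $D_{-i}$. Finally, $\sigma_i(J)$ is the component of $D_i$ containing $f_i(J\cap\Lambda)$. Thus $f$ determines the isomorphism type of the diagram.
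\end{proof}

A conjugacy carries a reduced diagram to an isomorphic one. So by (2) and Claims \ref{c:exists} and \ref{c:unique}, each non-Haar null class determines one type of reduced diagram. By Proposition \ref{p:nonnull}, each type arises from exactly one such class.
\end{proof}

\begin{remark}\label{r:n=1}
The list in (3) is explicit. Take a cyclic word over $A$ in which adjacent letters are distinct and in which $i$ and $-i$ both occur $k_i\ge1$ times. Then choose, for each $i$, one of the $k_i$ possible bijections $\sigma_i$. These data are considered up to rotation.

For $n=1$ the word consists of $2k$ alternating letters. The $k$ choices of $\sigma_1$ give homeomorphisms with $2k$ periodic points and with rotation numbers $0,1/k,\dots,(k-1)/k$. These are the classes of Theorem \ref{t:old circle}.
\end{remark}

\begin{corollary}\label{c:group}
Almost every $f\in\hp(\Sone)^n$ has the following properties.
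\begin{enumerate}
\item It freely generates a discrete free subgroup $\Gamma$ of $\hp(\Sone)$.
\item There is a $k$ such that every non-identity element of $\Gamma$ has at least one and at most $2k$ periodic points, each of them attracting or repelling. Hence the rotation number takes finitely many values on $\Gamma$, all rational.
\item It is conjugate to a tuple of real-analytic diffeomorphisms.
\end{enumerate}
\end{corollary}

\begin{proof}
We check these properties for a Schottky tuple $f$. Fix $x\in\inte P$. For every non-empty reduced word $w$, the point $f_w(x)$ lies in the closed set $\bigcup_aD_a$, which does not contain $x$. This gives (1). Part (2) follows from Lemma \ref{l:elements}, since the denominator of a rational rotation number is the period.

For (3) we argue as in the piecewise linear realisation of \cite[Lemma 2.6]{MMRT}. For each $a$, the set $\bigcup_{b\ne-a}D_b$ meets every gap of $D_{-a}$ in a compact set. So on the closure $\overline J$ of each such gap we can choose a $C^1$ diffeomorphism $g_a$ onto $f_a(\overline J)$ whose derivative is at most $1/2$ on this compact set and equals $1$ at the endpoints. The pieces of $g_i$ and the inverses of the pieces of $g_{-i}$ fit together to a $C^1$ diffeomorphism of the circle. We obtain a tuple $g$ satisfying (S1), with the same diagram as $f$.

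Let $\tilde g$ be a real-analytic tuple that is $C^1$-close to $g$. Put $\tilde D_{-i}=D_{-i}$ and $\tilde D_i=\tilde g_i(\Sone\setminus\inte D_{-i})$. If the approximation is good enough, this is a diagram isomorphic to the original one, and $\tilde g_a'\le2/3$ on $\tilde D_b$ whenever $b\ne-a$. The components of $\tilde D_w$ then have length at most $(2/3)^{|w|-1}$. So $\tilde g$ is a Schottky tuple by \eqref{e:S2}, and it is conjugate to $f$ by Lemma \ref{l:conjugacy}.
\end{proof}

\section{Tuples of homeomorphisms of the interval}

\begin{theorem}\label{t:interval}
Let $n\ge2$.
\begin{enumerate}
\item Almost every $f\in\hp([0,1])^n$ freely generates a free group in which every non-identity element has only attracting and repelling fixed points in $(0,1)$.
\item Every Schottky tuple in $\hp([0,1])^n$ has a non-Haar null conjugacy class, and there are continuum many such classes.
\item The union of all non-Haar null conjugacy classes in $\hp([0,1])^n$ is not co-Haar null.
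\end{enumerate}
\end{theorem}

We work with $M=\R$ throughout the proof.

\begin{proof}[Proof of (1)]
Fix a non-empty reduced word $w$ and a positive integer $L$. Let $\mathcal B$ be the set of those $f$ for which $f_w$ has a fixed point in $[-L,L]$ that is neither attracting nor repelling. This includes the case $f_w=\id$. It suffices to show that $\mathcal B$ is Haar null.

We have $f\notin\mathcal B$ if and only if there is a finite family of intervals $[p,q]$ with rational endpoints such that their interiors cover $\fix(f_w)\cap[-L,L]$, the function $f_w(x)-x$ has opposite signs at the two ends of each of them, and each contains at most one fixed point. For a given family, the first two conditions are open and the third is $G_\delta$. So $\mathcal B$ is Borel.

We verify the hypothesis of Lemma \ref{l:criterion} for the measures $\nu_N$. Let $K\subset G^n$ be compact, let $g,h\in K$, and let $f=guh$ with $u$ as in \eqref{e:u}. In what follows, constants may depend on $K$, $w$, $L$ and $n$, but not on $g$, $h$, $N$ or $t$.

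The maps $g_i^{\pm1}$, $h_i^{\pm1}$ and $u_i^{\pm1}$ are uniformly bounded on each bounded set. Hence there is a constant $L'$ such that the computation of $f_w(x)$ for $|x|\le L+1$ uses $S^{\pm1}$ only on $[-NL'+2,NL'-2]$. Consequently, changing the numbers $\eta_j$ with $|j|>NL'$ does not change $f_w$ on $[-L-1,L+1]$, and so does not affect whether $f\in\mathcal B$.

For the charts \eqref{e:charts}, the cells with $|j|\le NL'$ lie in a fixed bounded set, and this set meets $O(N)$ cells. Therefore
\[
\sum_{a\in A}\ \sum_{|j|\le NL'}d(a,j)N^{-3}=O(1/N).
\]
Given $g$, $h$ and $N$, decrease the $\eta_j$ with $|j|>NL'$ so that their contribution to $\sum d(a,j)\eta_j$ is at most $1/N$. By Proposition \ref{p:staircase}, the modified tuple is a Schottky tuple with probability $1-O(1/N)$. In that case it lies outside $\mathcal B$ by Lemma \ref{l:elements}, and so does $f$. Thus $\nu_N(\{u:guh\in\mathcal B\})=O(1/N)$, as required.
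\end{proof}

\begin{proof}[Proof of (2)]
The first assertion is part of Proposition \ref{p:nonnull}. For the second, let $s\in\{1,\dots,n\}^{\Z}$ be a sequence in which every symbol occurs infinitely often in both directions. For each $i$, assign the intervals $[2j,2j+1]$ with $s_j=i$ alternately to $D_i$ and to $D_{-i}$. For a gap $J$ of $D_{-i}$, let $\sigma_i(J)$ be the unique component of $D_i$ inside $J$. By Proposition \ref{p:nonnull}, there is a Schottky tuple $f$ with this diagram.

By construction, $f_i$ maps each component of $D_i$ into itself. It maps each component $I$ of $D_{-i}$ onto the closure of the gap of $D_i$ containing $I$, so $f_i^{-1}(I)\subset I$. By Lemma \ref{l:elements}(2), $f_i$ has exactly one fixed point in each interval $[2j,2j+1]$ with $s_j=i$, and no other fixed points.

Reading the fixed points of $f_1,\dots,f_n$ from left to right, we recover $s$, up to a shift, from the conjugacy class of $f$. There are continuum many sequences $s$, and each has countably many shifts.
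\end{proof}

\begin{proof}[Proof of (3)]
Let $\mathcal N$ be the set of all $f\in G^n$ such that
\begin{enumerate}
\item[(a)] $f_1(x)>x$ for every $x$;
\item[(b)] for every $L$, the $f_1$-orbits of the points of $\fix(f_2)\cap[L,\infty)$ have dense union.
\end{enumerate}
Let $\mathcal N_0$ consist of those $f\in\mathcal N$ for which $\fix(f_2)$ has no limit point in $\R$. Both sets are conjugacy invariant.

\begin{claim}\label{c:large}
The set $\mathcal N_0$ is non-Haar null.
\end{claim}

\begin{proof}
By (1), the set $\mathcal N\setminus\mathcal N_0$ is Haar null. So it suffices to translate an arbitrary compact set $K\subset G^n$ into $\mathcal N$. By Lemma \ref{l:displacement}, we may assume that the coordinates of the elements of $K$ move points by at most $1$.

For $k\in K$ put $f_1=R_2k_1$, so that $1\le f_1(x)-x\le3$. Let $L$ be a positive integer, and let $J\subset[-L,L]$ be a closed interval of length at least $1/L$. Then $f_1^{2L}(J)\subset[L,7L]$. By compactness, the length of $f_1^{2L}(J)$ is at least some $\delta_L>0$ that is independent of $k$ and $J$.

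The family of intervals $[L,7L]$ is locally finite. So there is a $c\in G$ such that, for every $L$, each interval $c([10m,10m+10])$, $m\in\Z$, that meets $[L,7L]$ is shorter than $\delta_L/2$. Choose $z\in G$ with $z(10m)=10m+2(-1)^m$ for all $m$. Put $f_2=ck_2zc^{-1}$, and $f_i=k_i$ for $i\ge3$. The map $k\mapsto f$ is a two-sided translation.

The function $k_2z(x)-x$ changes sign on each $[10m,10m+10]$, so $f_2$ has a fixed point in each $c([10m,10m+10])$. Hence it has a fixed point in $f_1^{2L}(J)\subset[L,\infty)$, for all $L$ and $J$ as above. Every non-degenerate compact interval is an admissible $J$ for all large $L$. This proves (b), and so $f\in\mathcal N$.
\end{proof}

\begin{claim}\label{c:small}
Every conjugacy class $\mathcal C\subset\mathcal N_0$ is Haar null.
\end{claim}

\begin{proof}
For $s\in[0,1]$ let $v_s(x)=x^{1+s}$ on $[0,1]$ and $v_s(x)=x$ elsewhere. Put $k^s=(\id,v_s,\id,\dots,\id)$. We show that the law of $k^s$, for uniformly distributed $s$, vanishes on all translates of $\mathcal C$. Fix $g,h\in G^n$ and put $f^s=gk^sh$. It is enough to prove that $f^s\in\mathcal C$ for only countably many $s$.

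The first coordinate $f_1$ of $f^s$ does not depend on $s$. The second coordinates $f_2^s$ are pairwise distinct, but they all agree on a half-line $[L,\infty)$. Suppose that $f^{s_0}\in\mathcal C$. Then their common fixed points in this half-line form a sequence $x_1<x_2<\cdots$ tending to infinity.

If also $f^s\in\mathcal C$, choose $c\in G$ conjugating $f^{s_0}$ to $f^s$. It commutes with $f_1$ and maps $\fix(f_2^{s_0})$ onto $\fix(f_2^s)$. So there is an $r\in\Z$ with $c(x_m)=x_{m+r}$ for all large $m$. Two such maps $c$ with the same $r$ agree on the $f_1$-orbits of all but finitely many $x_m$, hence everywhere by (b). Thus $r$ determines $c$, and $c$ determines $s$.
\end{proof}

By Claims \ref{c:large} and \ref{c:small}, the complement of the union of the non-Haar null classes contains the non-Haar null set $\mathcal N_0$. This completes the proof of the theorem.
\end{proof}

\section{Open problems}

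On the circle we excluded further non-Haar null classes by showing that the non-Schottky tuples form a Haar null set. By Theorem \ref{t:interval}, this is false on the interval when $n\ge2$, so the following question needs a different argument.

\begin{question}
Let $n\ge2$. Is every element of $\hp([0,1])^n$ with a non-Haar null conjugacy class a Schottky tuple?
\end{question}

The bound $128n^2/N$ in the proof of Theorem \ref{t:circle} gives no information about infinitely many generators.

\begin{question}
Which sequences in $\hp(\Sone)^{\mathbb N}$ have a non-Haar null conjugacy class? Is the union of these classes co-Haar null?
\end{question}

\end{document}
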